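\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\BMOA}{BMOA}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\1}{{\mathbf 1}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Reproducing kernels and Schmidt subspaces]
{Reproducing kernels and Schmidt subspaces of Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
G\'erard and Pushnitski proved that each Schmidt subspace of a bounded Hankel
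operator has the form $p\calK_{z\theta}$, with $p$ acting isometrically on the
model space $\calK_{z\theta}$. They also found the action of the operator on
this subspace and the degree of the inner factor of $p$. We give an elementary
proof of the whole theorem. A rank two identity determines the reproducing
kernel of the subspace, and the degree is read off from one explicit space of
test functions. The proof has no case distinctions and uses neither Hitt's
theorem nor the Adamyan--Arov--Krein theorem.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec.intro}

\subsection{Overview}

Let $\Gamma$ be a bounded Hankel matrix and let $s^2>0$ be an eigenvalue of
$\Gamma^*\Gamma$. This eigenvalue may have infinite multiplicity and need not be
isolated. G\'erard and Pushnitski \cite{GP1} identified the corresponding
eigenspace, viewed inside the Hardy space, with a model space multiplied
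isometrically by a function $p$. They showed that the inner factor of $p$ counts
the spectrum of $\Gamma^*\Gamma$ above $s^2$. Their theorem builds on the work of
Adamyan, Arov and Krein \cite{AAK} and, for compact $\Gamma$, on that of
G\'erard and Grellier \cite{GG}.

The purpose of this note is to prove the theorem directly. Besides the spectral
theorem, we use only the first facts about Hardy spaces: a non-zero function in
$\calH^2$ is non-zero almost everywhere on the circle and has an inner-outer
factorisation, and $p_0\calH^\infty$ is dense in $\calH^2$ whenever
$p_0\in\calH^2$ is outer \cite{Beurling}.

\subsection{Hankel operators on the Hardy space}

We regard elements of the Hardy space $\calH^2\subset L^2(\bbT)$ also as
holomorphic functions in the unit disk $\bbD$. The inner product
$(\cdot,\cdot)$ is linear in its first argument, $P$ is the orthogonal
projection of $L^2(\bbT)$ onto $\calH^2$, $S$ is multiplication by $z$ on
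$\calH^2$, and $\1$ is the constant function $1$. For $u\in\calH^2$, the formula
$$
H_uf=P(u\overline f)
$$
defines an anti-linear operator on polynomials. Its matrix is the Hankel matrix
$\{\widehat u(j+k)\}_{j,k\geq0}$. We assume that $H_u$ extends to a bounded
operator on $\calH^2$; this is equivalent to $u\in\BMOA$, see
\cite[Chapter~1]{Peller}. Then $H_u^2$ is linear, self-adjoint and
non-negative, and we put $\abs{H_u}=\sqrt{H_u^2}$. The \emph{Schmidt subspaces}
of $H_u$ are the non-zero spaces among
$$
E_H(s)=\Ker(H_u^2-s^2I),\qquad s>0.
$$

\subsection{Model spaces and isometric multipliers}\label{sec.model}

For a closed subspace $M\subset\calH^2$ and $w\in\bbD$, let $k^M_w\in M$ be the
reproducing kernel, so that $f(w)=(f,k^M_w)$ for $f\in M$. For any orthonormal
basis $\{e_j\}$ of $M$,
\begin{equation}
k^M_w(z)=\sum_j e_j(z)\overline{e_j(w)}.
\label{eq.basis}
\end{equation}

Let $\psi$ be an inner function, possibly constant. Its \emph{model space} is
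$\calK_\psi=\calH^2\ominus\psi\calH^2$, and its \emph{degree} is
$\deg\psi=\dim\calK_\psi$. All dimensions below take values in
$\{0,1,2,\dots,\infty\}$. The definition gives
\begin{equation}
\calK_\psi=\{h\in\calH^2:\ \psi\overline h\in z\calH^2\},
\qquad
k^{\calK_\psi}_w(z)=\frac{1-\psi(z)\overline{\psi(w)}}{1-z\overline w}.
\label{eq.model}
\end{equation}
These kernels are bounded functions of $z$, so $\calK_\psi\cap\calH^\infty$ is
dense in $\calK_\psi$.

If $\theta$ is inner, then $H_\theta$ vanishes on $z\theta\calH^2$, and by
\eqref{eq.model} it acts on $\calK_{z\theta}$ as the isometric involution
$h\mapsto\theta\overline h$. In particular $\Ran H_\theta=\calK_{z\theta}$.
A holomorphic function $p$ is an \emph{isometric multiplier} on
$\calK_{z\theta}$ if $h\mapsto ph$ is an isometry of $\calK_{z\theta}$ into
$\calH^2$.

\subsection{Main result}

The following is \cite[Theorem~1.5]{GP1}.

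\begin{theorem}[G\'erard--Pushnitski]\label{thm.main}
Let $u\in\BMOA$ and $s>0$, and suppose that $E_H(s)\neq\{0\}$.
\begin{enumerate}[\rm (i)]
\item
For some inner function $\theta$ and some isometric multiplier $p\in\calH^2$ on
$\calK_{z\theta}=\Ran H_\theta$, one has $E_H(s)=p\calK_{z\theta}$,
$H_up=s\theta p$ and
$$
H_u(ph)=s\,pH_\theta h,\qquad h\in\calK_{z\theta}.
$$
\item
The inner factor $\varphi$ of $p$ satisfies
$$
\norm{H_u|_{\varphi\calH^2}}=s,\qquad \deg\varphi=\dim G,
$$
where $G$ is the spectral subspace of $\abs{H_u}$ for the interval $(s,\infty)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) does not depend on the choice of $p$. Indeed, in any representation
$E_H(s)=p\calK_{z\theta}$ with an isometric multiplier we have
$(ph,p)=(h,\1)=h(0)$. Thus $E_H(s)\cap p^\perp$ consists of the elements of
$E_H(s)$ whose order of vanishing at the origin is not the least possible. This
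determines $p$ up to a unimodular constant.
\end{remark}

\subsection{Earlier proofs}

In \cite{GP1}, part (i) comes from a joint analysis of $H_u$ and $H_{S^*u}$.
The analysis splits into two cases. It uses an iteration modelled on Hitt's
work \cite{Hitt} on nearly $S^*$-invariant subspaces and, in the second case, a
Frostman shift. Part (ii) takes a further six lemmas, adapted from \cite{AAK}.

The same authors gave a shorter proof of part (i) in \cite{GP2}. It quotes
Hitt's structure theorem, which supplies both the model space and the isometric
multiplier, when $E_H(s)\not\perp\1$. The case $E_H(s)\perp\1$ is reduced to this
one by a M\"obius change of variable. Nowak, Sobolewski and So\l tysiak
\cite{NSS} treat the latter case by dividing out a power of $z$, after which
Hitt's theorem applies. They also recover part (ii) for $s=\norm{H_u}$ from the
theory of Toeplitz kernels. Chattopadhyay, Das and Pradhan \cite{CDP} obtain the
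form of $E_H(s)$, in the same two cases, from a structure theorem for nearly
invariant subspaces with finite defect.

The proof below quotes no structure theorem and treats all Schmidt subspaces at
once. It needs no second Hankel operator, Frostman shift or change of variable.
The action of $H_u$ and the whole of part (ii) follow from the single formula
\eqref{eq.master}.

\subsection{The structure of the paper}

Section~\ref{sec.strategy} states two lemmas and records the origin of the ideas
involved. The lemmas are proved in Sections~\ref{sec.shift} and
\ref{sec.kernel}, and the theorem in Section~\ref{sec.main}.

\section{The strategy of the proof}\label{sec.strategy}

Replacing $u$ by $u/s$, we assume from now on that $s=1$. We write
$E=E_H(1)\neq\{0\}$.

\subsection{Two lemmas on subspaces}

\begin{lemma}\label{lma.shift}
There is a unit vector $p\in E$ such that, with $q=H_up$,
$$
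E\cap p^\perp=S(E\cap q^\perp).
$$
\end{lemma}

This relation was introduced in \cite{GP1}. It is proved there for $E$ when
$E\not\perp\1$, and for a Schmidt subspace of $H_{S^*u}$ otherwise. We test a
rank two identity against $E$, as is done with the commutator of $S^*$ and
$H_u^2$ in \cite{GP2}. The two cases merge because our identity treats the
vectors $\1$ and $Su$ alike.

\begin{lemma}\label{lma.kernel}
Suppose that unit vectors $p,q$ in a closed subspace $M\subset\calH^2$ satisfy
$M\cap p^\perp=S(M\cap q^\perp)$. Then $\theta=q/p$ is inner, and $h\mapsto ph$ is
a unitary map of $\calK_{z\theta}$ onto $M$.
\end{lemma}

This is \cite[Theorem~2.3]{GP1} with its additional orthogonality hypothesis
removed. In \cite{GP1}, the values $k^M_z(z)$ are used to show that $\theta$ is
inner. We keep that step and observe that the values $k^M_w(z)$ give the rest.
Kernel computations of this Christoffel--Darboux type are classical, see
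\cite[Theorem~23]{dB}. For reproducing kernel and de Branges space methods in
the study of Toeplitz kernels and nearly invariant subspaces, see
\cite{Hayashi,Sarason,Malman}.

\subsection{The degree of the inner factor}

Let $p=\varphi p_0$ with $p_0$ outer. The idea of comparing $H_uf$ with
$H_u(\varphi f)$ on multiples $f$ of $p_0$ goes back to \cite{AAK}. In
\cite[Section~7]{GP1} these multiples are built from the inner divisors of
$\varphi$, placed in a Schmidt subspace of an auxiliary operator, and counted
modulo $E$. We use instead the space $p_0(\calK_\varphi\cap\calH^\infty)$. It has
dimension $\deg\varphi$ and meets $E$ only in $0$, and one line of computation
shows that $\norm{H_uf}\geq\norm f$ on it.

\subsection{Some preliminary identities}

We have $(H_uf,g)=(u,fg)$ for $g\in\calH^\infty$ and polynomial $f$, and hence,
by continuity, for all $f\in\calH^2$. This gives $H_u\1=u$ and the two standard
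identities
\begin{align}
(H_uf,g)&=(H_ug,f), && f,g\in\calH^2,
\label{eq.sym}
\\
H_u(hf)&=P(\overline h\,H_uf), && f\in\calH^2,\ h\in\calH^\infty.
\label{eq.mod}
\end{align}
(In \eqref{eq.mod}, both sides have inner product $(u,hfg)$ with a polynomial
$g$.) The case $h=z$ of \eqref{eq.mod} is $H_uS=S^*H_u$. By \eqref{eq.sym},
$$
(H_u^2f,g)=(H_ug,H_uf).
$$
Hence $H_u$ restricts to an involution of $E$ which preserves norms and
orthogonality.

\section{Proof of Lemma~\ref{lma.shift}}\label{sec.shift}

1) Let $f\in E$. Since $S^*H_u=H_uS$, we have $SS^*H_uS^*f=SH_uSS^*f$.
Substitute $SS^*=I-(\cdot,\1)\1$ on both sides. As $(H_uS^*f,\1)=(Su,f)$ by
\eqref{eq.sym}, and $H_u$ is anti-linear, the result is
$$
H_uS^*f-(Su,f)\1=SH_uf-(\1,f)Su.
$$
Moreover $H_uS^*f=H_uS^*H_u^2f=H_u^2SH_uf$. Therefore
\begin{equation}
(H_u^2-I)SH_uf=(Su,f)\1-(\1,f)Su,\qquad f\in E.
\label{eq.key}
\end{equation}

2) Put $F=E\cap\{\1,Su\}^\perp$. Since $u\neq0$, the vectors $\1$ and $Su$ are
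linearly independent, and \eqref{eq.key} shows that
$$
F=\{f\in E:\ SH_uf\in E\}.
$$
Let $f\in F$ and $g=SH_uf$. Then $g\in E$ and
$SH_ug=SS^*H_u^2f=SS^*f=f\in E$, so $g\in F$. Thus $SH_u$ is an involution of
$F$, and in particular
\begin{equation}
F=SH_uF.
\label{eq.F}
\end{equation}

3) We have $F\neq E$. Otherwise \eqref{eq.F} would give $E=SE$, so that
$E\subset z^n\calH^2$ for all $n$ and $E=\{0\}$. Take $f\in E\setminus F$ in
\eqref{eq.key}. The left side is orthogonal to $E$, because $H_u^2$ is
self-adjoint. The right side is a non-trivial linear combination of $\1$ and
$Su$. Hence the orthogonal projections of $\1$ and $Su$ onto $E$ are linearly
dependent. They span $E\ominus F$, which is therefore one-dimensional.

Let $p$ be a unit vector in $E\ominus F$ and let $q=H_up$. Then
$F=E\cap p^\perp$ and $H_uF=E\cap q^\perp$, so \eqref{eq.F} is the assertion of
the lemma. \qed

\section{Proof of Lemma~\ref{lma.kernel}}\label{sec.kernel}

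1) Put $N=M\cap q^\perp$. We have two orthogonal decompositions
$M=\bbC q\oplus N=\bbC p\oplus SN$. As $S$ is an isometry, \eqref{eq.basis} gives
\begin{equation}
k^M_w(z)=q(z)\overline{q(w)}+k^N_w(z)
=p(z)\overline{p(w)}+z\overline w\,k^N_w(z).
\label{eq.two}
\end{equation}
For $w=z$ this yields
$$
\abs{p(z)}^2-\abs{q(z)}^2=(1-\abs z^2)k^N_z(z)\geq0,\qquad z\in\bbD.
$$
So $\theta=q/p$ extends holomorphically to $\bbD$, with $\abs\theta\leq1$. Since
$\norm{\theta p}=\norm p$ and $p\neq0$ almost everywhere on $\bbT$, the function
$\theta$ is inner.

2) Eliminating $k^N_w(z)$ from \eqref{eq.two}, we obtain
$$
k^M_w(z)=p(z)\overline{p(w)}\,
\frac{1-z\theta(z)\overline{w\theta(w)}}{1-z\overline w}.
$$
By \eqref{eq.model}, this says that $k^M_w=ph_w$, where
$h_w=\overline{p(w)}\,k_w^{\calK_{z\theta}}$. For $h\in\calK_{z\theta}$ we have
$(h,h_w)=p(w)h(w)$. Hence the functions $h_w$ span a dense subspace of
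$\calK_{z\theta}$, and
$$
(h_v,h_w)=p(w)h_v(w)=k^M_v(w)=(k^M_v,k^M_w),\qquad v,w\in\bbD.
$$
Thus multiplication by $p$ maps the span of the $h_w$ isometrically onto the
span of the $k^M_w$, which is dense in $M$. It extends to a unitary map of
$\calK_{z\theta}$ onto $M$. The extension is still multiplication by $p$, because
convergence in $\calH^2$ implies pointwise convergence in $\bbD$. \qed

\section{Proof of Theorem~\ref{thm.main}}\label{sec.main}

\subsection{Proof of part (i)}

Take $p$ from Lemma~\ref{lma.shift}. Then $q=H_up$ is also a unit vector in $E$.
By Lemma~\ref{lma.kernel}, $H_up=\theta p$ with $\theta$ inner, $p$ is an isometric
multiplier on $\calK_{z\theta}$, and $E=p\calK_{z\theta}$. Now \eqref{eq.mod} gives
\begin{equation}
H_u(ph)=P(p\theta\overline h),\qquad h\in\calH^\infty.
\label{eq.master}
\end{equation}
If $h\in\calK_{z\theta}\cap\calH^\infty$, then $\theta\overline h\in\calH^\infty$ by
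\eqref{eq.model}, and so $H_u(ph)=p\theta\overline h=pH_\theta h$. Both $H_u(ph)$
and $pH_\theta h$ depend continuously on $h\in\calK_{z\theta}$, so by density they
agree on all of $\calK_{z\theta}$. \qed

\subsection{Proof of part (ii)}

Write $p=\varphi p_0$ with $p_0$ outer. If $\mu_f$ is the spectral measure of
$\abs{H_u}$ associated with $f\in\calH^2$, then
$\norm{H_uf}^2-\norm f^2=\int(t^2-1)\,d\mu_f(t)$. Consequently,
\begin{align}
f\in G,\quad \norm{H_uf}\leq\norm f\quad&\Longrightarrow\quad f=0,
\label{eq.a}
\\
f\perp G,\quad \norm{H_uf}\geq\norm f\quad&\Longrightarrow\quad f\in E.
\label{eq.b}
\end{align}

1) By \eqref{eq.master}, $\norm{H_u(ph)}\leq\norm{ph}$ for all
$h\in\calH^\infty$, with equality for $h=\1$. Since $p\calH^\infty$ is dense in
$\varphi\calH^2$, we get $\norm{H_u|_{\varphi\calH^2}}=1$. By \eqref{eq.a},
$G\cap\varphi\calH^2=\{0\}$. So the orthogonal projection onto $\calK_\varphi$ is
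injective on $G$, and $\dim G\leq\deg\varphi$.

2) Let $h\in\calK_\varphi\cap\calH^\infty$ and $f=p_0h$. By \eqref{eq.model},
$\varphi\overline h\in\calH^\infty$, so
$p\theta\overline h=p_0\theta\,\varphi\overline h\in\calH^2$. From \eqref{eq.mod}
and \eqref{eq.master},
$$
\norm{H_uf}\geq\norm{P(\overline\varphi H_uf)}=\norm{H_u(ph)}
=\norm{p\theta\overline h}=\norm f.
$$
Suppose that $f\perp G$. Then $f\in E=\varphi p_0\calK_{z\theta}$ by \eqref{eq.b}.
Cancelling $p_0$ gives $h\in\varphi\calH^2$, and hence $h=0$. Thus the linear map
sending $h$ to the orthogonal projection of $p_0h$ onto $G$ is injective on
$\calK_\varphi\cap\calH^\infty$. This space is dense in $\calK_\varphi$, so its
dimension is $\deg\varphi$. Therefore $\deg\varphi\leq\dim G$. \qed

\end{document}
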